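\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rprod}{\sideset{}{'}\prod}

\title{On the factors of Fima's $p$-adic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every infinite set $\cS$ of primes Fima attached a locally compact quantum
group whose algebra is the Boca--Zaharescu factor $N_\cS$ and whose dual algebra
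is $N_\cS\otimes\cR$, with $\cR$ the hyperfinite $\mathrm{II}_1$ factor. We give
a short proof of these two isomorphisms, without weights or modular theory. The
underlying group actions split as direct products: the $p$-adic valuations
produce $N_\cS$, and the leading digits produce $\cR$. We recover the examples of
type $(\mathrm{I}_\infty,\mathrm{II}_\infty)$,
$(\mathrm{II}_\infty,\mathrm{II}_\infty)$ and
$(\mathrm{III}_\lambda,\mathrm{III}_\lambda)$, $\lambda\in[0,1]$. We also shorten
the proof that a quantum group whose algebra is a finite factor is compact.

\medskip\noindent
\emph{Key words:} quantum groups, factors, bicrossed product, $p$-adic numbers.

\noindent\emph{MSC:} 46L67, 46L36.
\end{abstract}

\section{Introduction}

A locally compact (l.c.) quantum group in the sense of Kustermans and Vaes
\cite{KV1,KV2} comes with two von Neumann algebras, its own algebra $M$ and the
algebra $\hat M$ of its dual. For a group or a group dual, one of the two is
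abelian. Fima \cite{Fima} studied the opposite situation, where both are factors,
and asked which pairs of types occur. His examples are bicrossed products
$(M_\cS,\Delta_\cS)$, indexed by infinite sets $\cS$ of primes, which are
relatives of the adelic quantum groups of Baaj, Skandalis and Vaes \cite{BSV}.
His main theorem states that
\[
M_\cS\simeq N_\cS\qquad\text{and}\qquad\hat M_\cS\simeq M_\cS\otimes\cR ,
\]
where $N_\cS$ is an infinite tensor product of type I factors (ITPFI factor)
whose possible types were found by Boca and Zaharescu \cite{BZ}. Compact quantum
groups whose algebras are type III factors were later constructed in \cite{KS},
but their dual algebras are not factors.

The only proof of this theorem that we know of is Fima's, which is also the
approach reported in the survey \cite{Vain}. It develops infinite tensor products
with respect to weights and restricted products of actions, and uses dual weights
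to decompose the crossed products over the primes. It then identifies a corner by
means of modular conjugations, computes the eigenvalue list of each local corner,
and passes to a second corner to discard some eigenvalues.

We replace all this by one observation about the actions themselves. A nonzero
$p$-adic number is determined by its valuation, its leading digit and a principal
unit, and multiplication acts on these three coordinates separately. For a random
element of $\Z_p$ they are independent. The dual algebra involves $\Z_p^*-1$
instead of $\Z_p$, which means that we forbid the event ``valuation $0$ and
leading digit $-1$''. By the Borel--Cantelli lemma we may as well forbid
``leading digit $-1$'', and then the coordinates are independent again. Both
actions are therefore direct products, and they differ only in the leading digit.
What is left is a classical computation with matrix units for countable groups.

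The splitting of the dual action (Lemma~\ref{split}) is the new point, and
several ingredients are borrowed. The change of variables that makes the actions
linear is essentially in \cite{Fima}. So is the series $\sum(p-1)^{-2}$, which
serves there to discard eigenvalues. The factor $N_\cS$ was obtained from the
$ax+b$ group by Blackadar \cite{Bl}. Dividing by the units and cutting down to
the integral adeles is familiar from the Bost--Connes system \cite{BC,LR}, and
Lemma~\ref{itpfi} is the well-known link between product measures and ITPFI
factors \cite{AW}. No result of \cite{Fima} is used. As in that paper, \cite{BZ}
is needed only to read off the types once the isomorphisms are proved.

Section~2 fixes the notation and proves two elementary lemmas. Section~3, which
the rest of the paper does not use, treats finite factors. Section~4 contains the
proof of the main theorem and its consequences.

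\section{Preliminaries}

Von Neumann algebras have separable predual and l.c.\ groups are second
countable. We put $\N=\{0,1,2,\dots\}$ and $\cB=\cB(\ell^2(\N))$. The index $p$
runs over a fixed infinite set $\cS$ of primes, and ``almost all $p$'' means all
but finitely many.

\paragraph{Locally compact quantum groups}
Such an object $(M,\Delta)$ consists of a von Neumann algebra and a coassociative
normal unital $*$-homomorphism $\Delta\colon M\to M\otimes M$ admitting left and
right invariant normal semifinite faithful weights \cite{KV1,KV2}. The left
invariant weight $\varphi$ is unique up to a scalar. By \cite[Section~3]{KV2},
\begin{equation}\label{inv}
\varphi\bigl((\omega\otimes\iota)\Delta(x)\bigr)=\omega(1)\varphi(x)
\qquad\text{for all }x\in M^+,\ \omega\in M_*^+ .
\end{equation}
The quantum group is compact if $\varphi(1)<\infty$. If $M$ and $\hat M$ are
factors, its type is the pair formed by their types.

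\paragraph{Bicrossed product}
Closed subgroups $G_1,G_2$ of a l.c.\ group $G$ are matched if they intersect
trivially and $G_1G_2$ is conull. The relation $gs=\alpha_g(s)\beta_s(g)$, for
$g\in G_1$ and $s\in G_2$, then defines almost everywhere nonsingular actions of
the two groups on each other. The bicrossed product \cite{VV,BSV} is a l.c.\
quantum group with
\[
M=G_1\ltimes_\alpha L^\infty(G_2),\qquad
\hat M=G_2\ltimes_\beta L^\infty(G_1).
\]
Exchanging $G_1$ and $G_2$ gives the dual quantum group \cite[Section~3]{BSV}.

We use two standard facts on crossed products. For a product action of
$H_1\times H_2$ on $X_1\times X_2$, the crossed product is the tensor product of
the two crossed products. For the translation action of a l.c.\ group $H$ on
itself, $H\ltimes L^\infty(H)\simeq\cB(L^2(H))$ by the Stone--von Neumann--Mackey
theorem.

\paragraph{Restricted products}
Let $(X_p,m_p)$ be standard $\sigma$-finite measure spaces, with Borel subsets
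$E_p$ of finite nonzero measure. The restricted product $\prod'(X_p,E_p)$ is the
union of the sets $\prod_{p\in F}X_p\times\prod_{p\notin F}E_p$, for $F\subset\cS$
finite. Each of these carries the product of the measures $m_p/m_p(E_p)$. The
resulting measure class depends only on the classes of the $m_p$ and on their
normalized restrictions to the $E_p$. Directly from the definition,
\begin{equation}\label{prod}
\rprod(X_p\times X'_p,\,E_p\times E'_p)=\rprod(X_p,E_p)\times\rprod(X'_p,E'_p).
\end{equation}
For groups with Haar measures and compact open subgroups $E_p$, one gets a Haar
measure of the restricted product group.

\begin{lem}\label{BC}
Let $E'_p\subset X_p$ be Borel sets of finite nonzero measure such that
$E'_p\subset E_p$ for almost all $p$ and
$\sum_p m_p(E_p\setminus E'_p)/m_p(E_p)<\infty$. Then $\prod'(X_p,E'_p)$ is a
conull subset of $\prod'(X_p,E_p)$, and the two measures on it are proportional.
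\end{lem}

\begin{proof}
Normalize so that $m_p(E_p)=1$, and let $F$ be any finite set outside which
$E'_p\subset E_p$. By the Borel--Cantelli lemma, almost every point of
$\prod_{p\notin F}E_p$ has almost all its coordinates in $E'_p$. This gives the
first claim. On $\prod_{p\in F}X_p\times\prod_{p\notin F}E'_p$ the two measures
differ by the constant $\prod_{p\in\cS}m_p(E'_p)$, which is finite, nonzero and
independent of $F$.
\end{proof}

\paragraph{ITPFI factors}
Let $m_p$ be a probability measure of full support on a countable set $E_p$. We
also write $m_p$ for the normal state of $\cB(\ell^2(E_p))$ whose density matrix
is diagonal with entries $m_p(a)$. The ITPFI factor
$\bigotimes(\cB(\ell^2(E_p)),m_p)$ is the von Neumann algebra generated by the
algebraic tensor product in the GNS representation of the product state
\cite{AW}. If the $E_p$ are finite, almost all have at least two points, and the
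$m_p$ are uniform, this is the hyperfinite $\mathrm{II}_1$ factor $\cR$. The
Boca--Zaharescu factor is
\[
N_\cS=\bigotimes\bigl(\cB(\ell^2(\N)),\kappa_p\bigr),\qquad
\kappa_p(n)=(1-p^{-1})p^{-n}.
\]
It has $\cB$ as a tensor factor, so $N_\cS\otimes\cB\simeq N_\cS$.

\begin{lem}\label{itpfi}
Let $\Gamma_p$ be countable abelian groups, $m_p$ a measure on $\Gamma_p$ giving
every point finite nonzero mass, and $E_p\subset\Gamma_p$ with $m_p(E_p)=1$. Let
$V$ be the crossed product for the translation action of $\bigoplus\Gamma_p$ on
$\prod'(\Gamma_p,E_p)$. Then
\[
V\otimes\cB\simeq\Bigl(\bigotimes\bigl(\cB(\ell^2(E_p)),m_p\bigr)\Bigr)\otimes\cB .
\]
\end{lem}

\begin{proof}
Denote by $u_\gamma$ the canonical unitaries of $V$, and put $E=\prod E_p$ and
$e=\one_E\in V$. For $F$ finite and $a\in E_F=\prod_{p\in F}E_p$, let
$[a]\subset E$ be the corresponding cylinder. We view $E_F$ inside
$\bigoplus\Gamma_p$. Translation by $a-b$ maps $[b]$ onto $[a]$, so the operators
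\[
e_{ab}=\one_{[a]}u_{a-b}\qquad(a,b\in E_F)
\]
are matrix units with $\sum_a e_{aa}=e$. They generate a copy of
$\cB(\ell^2(E_F))$ in $eVe$. For $F\subset F'$ we have
$e_{ab}=\sum_{c\in E_{F'\setminus F}}e_{(a,c)(b,c)}$, so these copies are nested
by the maps $x\mapsto x\otimes1$. Together they generate $eVe$: the $e_{aa}$
generate $L^\infty(E)$, and $eu_\gamma e=\sum_{a-b=\gamma}e_{ab}$ when $\gamma$
is supported in $F$.

The canonical conditional expectation $eVe\to L^\infty(E)$, followed by
integration, is a faithful normal state. Its value on $e_{ab}$ is
$\delta_{ab}\prod_{p\in F}m_p(a_p)$. By uniqueness of the GNS representation,
$eVe\simeq\bigotimes(\cB(\ell^2(E_p)),m_p)$.

Finally, the translates of $E$ cover the space, so $e$ has central support $1$.
Thus $e\otimes1$ and $1\otimes1$ are properly infinite projections of
$V\otimes\cB$ with the same central support. Such projections are equivalent
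\cite[Section~6.3]{KR}, whence $eVe\otimes\cB\simeq V\otimes\cB$.
\end{proof}

\section{The finite case}

The next theorem is also due to Fima \cite{Fima}. We keep his first step, the
identity $\Delta(b)=b\otimes1$ below, whose idea he attributes to Van Daele.
Formula \eqref{inv} then replaces his density and approximation arguments.

\begin{thm}
If $(M,\Delta)$ is a l.c.\ quantum group and $M$ is a finite factor, then
$(M,\Delta)$ is compact and its Haar state is the tracial state $\tau$ of $M$.
\end{thm}

\begin{proof}
The state $(\tau\otimes\tau)\Delta$ is tracial, so it equals $\tau$. By
coassociativity, $\Phi=(\iota\otimes\tau)\Delta$ satisfies $\Phi^2=\Phi$. Let
$a\in M^+$ and $b=\Phi(a)\geq0$. Then
\[
(\tau\otimes\tau)\bigl((\Delta(b)-b\otimes1)^2\bigr)
=2\tau(b^2)-2\tau\bigl(b\,\Phi(b)\bigr)=0,
\]
so $\Delta(b)=b\otimes1$. Choose $x\in M^+$ with $0<\varphi(x)<\infty$. For every
normal state $\omega$, two applications of \eqref{inv} give
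\[
\varphi(bxb)
=\varphi\Bigl((\omega\otimes\iota)\bigl((b\otimes1)\Delta(x)(b\otimes1)\bigr)\Bigr)
=\omega(b^2)\varphi(x).
\]
So $\omega(b^2)$ does not depend on $\omega$, and $b$ is a scalar, equal to
$\tau(b)=\tau(a)$. This says that $\tau$ is left invariant. By uniqueness,
$\varphi$ is a multiple of $\tau$.
\end{proof}

The dual algebra of a compact quantum group has a one-dimensional direct summand,
given by the trivial representation. Hence, apart from $M=\C$, the algebras $M$
and $\hat M$ cannot both be factors if one of them is finite.

\section{The examples}

Put $U_p=1+p\Z_p$, and consider the l.c.\ ring and the two l.c.\ groups
\[
\cA_\cS=\rprod(\Q_p,\Z_p),\qquad
\cA_\cS^*=\rprod(\Q_p^*,\Z_p^*),\qquad
\cK_\cS=\rprod(\Q_p^*,U_p).
\]
All formulas are read coordinatewise; for instance $(1-s)/p$ stands for
$((1-s_p)/p)_{p\in\cS}$. Let $G_\cS=\cA_\cS^*\ltimes\cA_\cS$, with product
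$(a,b)(a',b')=(aa',b+ab')$. Fima's closed subgroups are
\[
G^1_\cS=\{(g,0):g\in\cA_\cS^*\},\qquad
G^2_\cS=\{(s,(1-s)/p):s\in\cK_\cS\},
\]
which we identify with $\cA_\cS^*$ and $\cK_\cS$. They intersect trivially. For
almost every $(a,b)\in G_\cS$ no coordinate of $s=1-pb$ vanishes, and then
$s\in\cK_\cS$ and $(a,b)=(s,(1-s)/p)(s^{-1}a,0)$. So $G^2_\cS G^1_\cS$ and its
inverse $G^1_\cS G^2_\cS$ are conull, and the pair is matched. Multiplying out
gives $\alpha_g(s)=g(s-1)+1$ and $\beta_s(g)=gs/\alpha_g(s)$, that is,
\begin{equation}\label{action}
\alpha_g(s)-1=g\,(s-1),\qquad \beta_s(g)^{-1}-1=s^{-1}(g^{-1}-1).
\end{equation}
We write $(M_\cS,\Delta_\cS)$ for the bicrossed product.

\begin{thm}[Fima]\label{main}
For every infinite set $\cS$ of primes,
\[
M_\cS\simeq N_\cS\qquad\text{and}\qquad\hat M_\cS\simeq M_\cS\otimes\cR .
\]
\end{thm}

Let $C_p\subset\Z_p^*$ be the group of $(p-1)$-th roots of unity, which represent
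the nonzero digits, and let $D_p=C_p\setminus\{-1\}$. Thus $|D_p|=p-2$ for odd
$p$, and $D_2=C_2=\{1\}$. Give $C_p$ the uniform measure, and $\Z$ the measure
$\kappa_p(n)=(1-p^{-1})p^{-n}$. The countable groups $\Gamma=\bigoplus\Z$ and
$C_0=\bigoplus C_p$ act by translation on
\[
X=\rprod(\Z,\N)\qquad\text{and}\qquad Y=\rprod(C_p,D_p)
\]
respectively. The compact groups $C=\prod C_p$ and $U=\prod U_p$ act by
translation on themselves.

\begin{lem}\label{split}
Up to isomorphisms of the groups and measure class isomorphisms of the spaces,
$\alpha$ and $\beta$ are the product actions
\[
\Gamma\times C\times U\curvearrowright X\times C\times U
\qquad\text{and}\qquad
\Gamma\times C_0\times U\curvearrowright X\times Y\times U .
\]
\end{lem}

\begin{proof}
Give $\Q_p$ the additive Haar measure $dt$ for which $\Z_p$ has mass $1$. A Haar
measure of $\Q_p^*$ is $|t|_p^{-1}dt$, and it is invariant under inversion. Hence
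$s\mapsto(s-1)/p$ and $g\mapsto g^{-1}-1$ are measure class isomorphisms
$\Q_p^*\to\Q_p$. They carry the normalized measures of $U_p$ and $\Z_p^*$ to
those of $\Z_p$ and $\Z_p^*-1$, respectively. By \eqref{action}, they turn
$\alpha$ and $s\mapsto\beta_{s^{-1}}$ into the actions by multiplication
\begin{equation}\label{linear}
\cA_\cS^*\curvearrowright\rprod(\Q_p,\Z_p)
\qquad\text{and}\qquad
\cK_\cS\curvearrowright\rprod(\Q_p,\Z_p^*-1).
\end{equation}

We discard the invariant null sets where some coordinate is $0$, and use the
isomorphism of topological groups
\[
\Z\times C_p\times U_p\longrightarrow\Q_p^*,\qquad(n,c,u)\longmapsto p^ncu .
\]
It gives $\cA_\cS^*=\Gamma\times C\times U$ and
$\cK_\cS=\Gamma\times C_0\times U$. On $p^n\Z_p^*$ the measure $dt$ is
$\Z_p^*$-invariant of mass $\kappa_p(n)$. So $dt$ is the product of $\kappa_p$
with the Haar probability measures of $C_p$ and $U_p$. Since
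$\Z_p\setminus\{0\}=\N\times C_p\times U_p$, formula \eqref{prod} identifies the
first space in \eqref{linear} with $X\times C\times U$.

For odd $p$, the set $\Z_p^*-1$ is the complement of $-U_p$ in $\Z_p$. It
contains $\N\times D_p\times U_p$, and the difference consists of $0$ and the
sets $-p^nU_p$ with $n\geq1$. The proportion of $\Z_p^*-1$ that they occupy is
\[
\frac{1}{1-p^{-1}}\sum_{n\geq1}p^{-n-1}=\frac1{(p-1)^2},
\]
which is summable over $p$. By Lemma~\ref{BC} and \eqref{prod}, the second space
in \eqref{linear} agrees up to a null set with its invariant subset
\[
\rprod(\Z\times C_p\times U_p,\ \N\times D_p\times U_p)=X\times Y\times U .
\]
In both cases multiplication is translation in each of the three coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $P=\Gamma\ltimes L^\infty(X)$ and $Q=C_0\ltimes L^\infty(Y)$.
Lemma~\ref{itpfi}, applied to $(\Z,\N)$ and to $(C_p,D_p)$, gives
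\[
P\otimes\cB\simeq N_\cS\otimes\cB\simeq N_\cS,\qquad
Q\otimes\cB\simeq\cR\otimes\cB .
\]
The infinite compact groups $C\times U$ and $U$, acting on themselves, both have
crossed product $\cB$. By Lemma~\ref{split},
\[
M_\cS\simeq P\otimes\cB\simeq N_\cS,\qquad
\hat M_\cS\simeq P\otimes Q\otimes\cB\simeq P\otimes\cR\otimes\cB
\simeq M_\cS\otimes\cR.\qedhere
\]
\end{proof}

To read off the types we quote three results from \cite{BZ}, in which $T$ denotes
Connes' invariant \cite{Co}.
\begin{itemize}
\item[(a)] $N_\cS$ is of type III if and only if $\sum_{p\in\cS}1/p=\infty$ (see
the proof of Lemma~2.6 there).
\item[(b)] For each $\lambda\in[0,1]$, some $N_\cS$ is of type
$\mathrm{III}_\lambda$ (Theorem~1.1 and Corollary~1.3).
\item[(c)] For each countable subgroup $K\subset\R$ and each countable
$\Sigma\subset\R\setminus K$, some $T(N_\cS)$ contains $K$ and misses $\Sigma$
(Theorem~1.2).
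\end{itemize}

\begin{cor}
If $\sum_{p\in\cS}1/p<\infty$, then $\cA_\cS^*$ is conull in $\cA_\cS$ and
$(M_\cS,\Delta_\cS)$ has type $(\mathrm{I}_\infty,\mathrm{II}_\infty)$. Otherwise
$\cA_\cS^*$ is null and the type is $(\mathrm{III},\mathrm{III})$. Every type
$(\mathrm{III}_\lambda,\mathrm{III}_\lambda)$, $\lambda\in[0,1]$, occurs. For $K$
and $\Sigma$ as in \textup{(c)}, one can choose $\cS$ with $K\subset T(M_\cS)$
and $\Sigma\cap T(M_\cS)=\emptyset$.
\end{cor}

\begin{proof}
In $\prod\Z_p$ the events $x_p\notin\Z_p^*$ are independent, of probability
$1/p$, so the two Borel--Cantelli lemmas give the claims about $\cA_\cS^*$. If
$\sum1/p<\infty$, then Lemma~\ref{BC} and $\kappa_p(\N\setminus\{0\})=1/p$
identify $X$ with $\prod'(\Z,\{0\})=\Gamma$. So $M_\cS\simeq\cB$ and
$\hat M_\cS\simeq\cB\otimes\cR$. The rest follows from Theorem~\ref{main} and
(a)--(c), because tensoring a type $\mathrm{III}_\lambda$ factor with $\cR$ does
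not change its type \cite{Co}. (In (c) we may assume $\Sigma\neq\emptyset$, and
then $\cS$ is infinite.)
\end{proof}

Fima's second family is obtained from the group $\cK_\cS\ltimes\cA_\cS$ and its
subgroups $\cK_\cS\times\{0\}$ and $G^2_\cS$. The computation preceding
\eqref{action} shows that they are matched, with the same formulas for the
actions. Let $(L_\cS,\Delta_\cS)$ be their bicrossed product.

\begin{prop}
The quantum group $(L_\cS,\Delta_\cS)$ is self-dual and
$L_\cS\simeq N_\cS\otimes\cR$. In particular it has type
$(\mathrm{II}_\infty,\mathrm{II}_\infty)$ when $\sum_{p\in\cS}1/p<\infty$.
\end{prop}

\begin{proof}
The map $(a,b)\mapsto(a,(1-a)/p-b)$ is a continuous involutive automorphism of
$\cK_\cS\ltimes\cA_\cS$ which exchanges the two subgroups. This gives the
self-duality. As in Lemma~\ref{split}, $\alpha$ is the multiplication action of
$\cK_\cS$ on $\cA_\cS$, that is, the product action of
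$\Gamma\times C_0\times U$ on $X\times C\times U$. Lemma~\ref{itpfi}, with
$\Gamma_p=E_p=C_p$, gives
$(C_0\ltimes L^\infty(C))\otimes\cB\simeq\cR\otimes\cB$. Hence
$L_\cS\simeq P\otimes\cR\otimes\cB\simeq N_\cS\otimes\cR$.
\end{proof}

\end{document}
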